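\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Ana}{\Sigma_1^1}
\newcommand{\Det}{{\bf Det}}
\newcommand{\RAT}{{\bf RAT}_\omega}
\newcommand{\bl}{{\diamond}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\title{\bf The Determinacy of 2-Tape Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Finkel proved that all Gale-Stewart games with winning sets accepted by
$2$-tape B\"uchi automata are determined if and only if all effective analytic games
are determined. His proof goes through four successive codings of games and relies on
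his earlier theorems about $1$-counter automata. We give a short direct proof, which
uses only the classical fact that counter programs compute the recursive functions.
One player pads the play as she pleases, and the other must copy her letters on both
tapes. The automaton then runs a counter program in the gap between its two heads,
and never has to verify the padding. The reduction is effective, and it preserves the
winner and the complexity of winning strategies.
\end{abstract}

\section{Introduction}

The interaction of a reactive program with its environment is commonly modelled by a
Gale-Stewart game \cite{GS}: two players build an infinite word, taking turns to add a
letter, and the first player wins if the word lies in a set fixed in advance. When
this set is given by a finite machine, one would like to know whether some player has
a winning strategy, and how to find it. For regular $\om$-languages, B\"uchi and
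Landweber \cite{BL} showed that the winner is computable and can play with finite
memory.

For more powerful machines the first question already leads to set theory. Borel games
are determined in ZFC \cite{Martin75}, but by theorems of Martin and Harrington
\cite{Martin70,Harrington} the determinacy of effective analytic games, written
$\Det(\Ana)$, is equivalent to the existence of $0^\sharp$. Finkel showed that
$\Det(\Ana)$ is also equivalent to the determinacy of games specified by real-time
$1$-counter B\"uchi automata \cite{Fin13}. From this he deduced the main theorem of
\cite{Fin16}:
$$\Det(\Ana)\Longleftrightarrow\Det(\RAT),$$
where $\RAT$ is the class of infinitary rational relations, accepted by $2$-tape
B\"uchi automata.

That proof, the only one we know of, starts from a $2$-counter automaton and passes
in turn to real-time $8$-counter, $1$-counter, real-time $1$-counter and $2$-tape
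automata, with the help of simulations from \cite{Fin06a}. Each of the four steps
has its own coding, in which the lengths of the padding blocks are prescribed exactly.
The new automaton must therefore detect the words which are not codes, and the coding
must be arranged so that the right player is blamed for them.

In this paper we prove the theorem with one construction and no prescribed lengths.
When a $2$-tape automaton reads \emph{the same word} on both tapes, it can keep an
integer as the distance between its heads, and so simulate a counter automaton. Too
little padding may block this simulation, but no padding can make it accept wrongly.
Hence the padding can be left to Player~1, who wants acceptance, and it need not be
checked. It only remains to make the two tapes equal. We give this task to Player~2,
whose mistakes are visible within a single round.

Several ingredients are borrowed. The coding of counters by prime powers is Minsky's
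\cite{Minsky}, and we write it with affine rules, in the manner of Conway
\cite{Conway}. Keeping a configuration in the overlap of two equal words is familiar
from reductions to Post's correspondence problem. The closest precedent for our
Lemma~\ref{copies} is Finkel's simulation of one counter by two heads, on blocks of
lengths $1,2,3,\ldots$ \cite{Fin06b,Fin16}. Padding an input to give a machine time
to compute, and adding the faults of Player~2 to the winning set, both occur in
\cite{Fin13}. Our contribution is to combine free padding with copying, which removes
the intermediate games and all verification of codes. No result of these papers of
Finkel is used below.

Section 2 fixes the notation and the machine models. Section 3 contains the proof,
and Section 4 a few closing remarks.

\section{Some known notions}

The sets of finite and of infinite words over an alphabet $X$ are $X^\star$ and
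$X^\om$, and $\lambda$ is the empty word. We write $x(n)$ for the $n$-th letter of $x$
and $x[n]$ for its prefix of length $n$. A word over $\Sigma\times\Gamma$ is identified
with the pair of its components.

\begin{defi}
A $2$-tape B\"uchi automaton $\T$ over finite alphabets $\Sigma,\Gamma$ has a finite
set $K$ of states, an initial state, a set of accepting states, and a finite set of
transitions contained in $K\times\Sigma^\star\times\Gamma^\star\times K$. A computation
is a sequence of transitions $(q_{i-1},u_i,v_i,q_i)_{i\geq1}$ in which $q_0$ is the
initial state. It is successful if infinitely many $q_i$ are accepting. The relation
$L(\T)$ consists of the pairs
$(u_1u_2\cdots,\,v_1v_2\cdots)\in\Sigma^\om\times\Gamma^\om$ read by successful
computations. The class of these relations is $\RAT$.
\end{defi}

Let $X$ be finite or equal to $\om$. A subset of $X^\om$ is \emph{effective analytic},
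or $\Ana$, if it is the projection of an arithmetical set. We use the usual normal
form \cite{Staiger}: a $\Ana$ set $L\subseteq\{0,1\}^\om$ can be written
\begin{equation}\label{nf}
L=\{x\mid \exists y\in\{0,1\}^\om\ \forall n\ \exists m\ \ P(n,y[m],x[m])\}
\end{equation}
with $P$ recursive. We have $\RAT\subseteq\Ana$, since it is an arithmetical condition
that a sequence of transitions be a successful computation reading a given pair.

\begin{defi}
A counter automaton $\M$ over a finite alphabet $C$ has finitely many states, an
initial state $q_0$, a set of accepting states, and counters $c_1,\ldots,c_d$
$(d\geq1)$ which start at $0$. Each of its finitely many instructions leads from a state
to a state, reads exactly one letter of $C$, and performs one of four operations:
do nothing; add $1$ to $c_i$; subtract $1$ from $c_i$ (allowed only if $c_i>0$);
check that $c_i=0$ (allowed only if this is true). The set $L(\M)\subseteq C^\om$
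consists of the words read by some run which visits accepting states infinitely often.
\end{defi}

\begin{theorem}[\cite{Minsky,SS}]\label{minsky}
Every recursive function on the integers is computed by a deterministic program with
finitely many counters, using the four operations above. The program can be found
from an index of the function.
\end{theorem}

As usual, such programs may be assumed to preserve their arguments and to clear their
auxiliary counters, so that they can be called as subroutines.

\section{Gale-Stewart games and 2-tape automata}

\begin{defi}
Let $A\subseteq X^\om$. In each round of the game $G(A)$, Player~1 and then Player~2
write a letter of $X$. Player~1 wins if the infinite word so obtained is in $A$, and
Player~2 wins otherwise. A strategy chooses the moves of a player as a function of the
earlier moves, and it is winning if that player wins all plays which follow it. The
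game is determined if some player has a winning strategy. For a class $\mathcal C$,
$\Det(\mathcal C)$ states that $G(A)$ is determined for all $A\in\mathcal C$.
\end{defi}

We work in ZFC, and our aim is the following result.

\begin{theorem}[Finkel \cite{Fin16}]\label{main}
$\Det(\Ana)\Longleftrightarrow\Det(\RAT)$.
\end{theorem}

In $\Det(\Ana)$ we allow all finite alphabets as well as $\om$. It is well known that
binary games suffice, and we recall why. A game on a finite alphabet $X$ becomes a game
on $\om$ if the moves are read modulo $|X|$. Given a $\Ana$ set $A\subseteq\om^\om$,
let the players of a binary game take turns to name integers, Player~1 first. A player
names $n$ by writing $1^n0$ on his or her own moves, the opponent's bits being ignored
meanwhile. Let $L$ be the set of plays in which either Player~2 never finishes some
integer, or infinitely many integers are named and form a word of $A$. Then $L$ is
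$\Ana$. A winning strategy in $G(L)$ always finishes its integers, so when it is fed
the codes of the opponent's integers it wins $G(A)$ for the same player.

\medskip
We now fix three alphabets:
$$B=\{00,01,10,11\},\qquad C=B\cup\{e\},\qquad D=C\cup\{\bl\}.$$
A letter of $B$ records one round of a binary game, and for $x\in\{0,1\}^\om$ we put
$x_j=x(2j-1)x(2j)\in B$. The letters $e$ and $\bl$ are padding: $e$ provides time and
$\bl$ provides space. For $w\in D^\om$, let $\pi(w)$ be the finite or infinite binary
word left when all letters $e$ and $\bl$ are erased.

\begin{lem}\label{wait}
For every $\Ana$ set $L\subseteq\{0,1\}^\om$ there are a counter automaton $\M$ over
$C$ and integers $t_1,t_2,\ldots$ such that:
\begin{enumerate}
\item[(a)] if $z\in L(\M)$, then $\pi(z)$ is infinite and belongs to $L$;
\item[(b)] if $x\in L$, then $x_1e^{t_1}x_2e^{t_2}\cdots\in L(\M)$.
\end{enumerate}
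\end{lem}

\proo Write $L$ as in (\ref{nf}). The automaton stores an integer $n$, initially $0$,
and codes of two binary words $u,v$, initially empty (with code $0$). It starts in a
waiting state, where it may read any number of letters $e$. A letter of $B$ can be
read only in this state. It starts a \emph{stage}, during which $\M$ reads one $e$ per
operation and does the following.
\begin{itemize}
\item It appends to $u$ the two bits just read, and to $v$ two guessed bits.
\item It decides whether $P(n,v[m],u[m])$ holds for some $m\leq|u|$. If so, it adds
$1$ to $n$ and passes once through its only accepting state.
\item It returns to the waiting state.
\end{itemize}
Once the two bits are guessed, a stage is a terminating deterministic computation,
which can be programmed by Theorem~\ref{minsky}.

A run is accepting iff it has infinitely many stages and $n$ tends to infinity. In a
run with infinitely many stages, let $x$ and $y$ be the limits of $u$ and $v$. A value
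$n$ which is reached is later left iff $\exists m\,P(n,y[m],x[m])$. So the run is
accepting iff $\forall n\,\exists m\,P(n,y[m],x[m])$, which gives (a).

The $j$-th stage is determined by the $4j$ bits read or guessed so far. Let $t_j$ be
its greatest duration over these $2^{4j}$ possibilities. On the word
$x_1e^{t_1}x_2e^{t_2}\cdots$ the automaton can then guess any $y$ and finish each stage
in time, reading the spare letters $e$ in the waiting state. This gives (b). \ep

\begin{lem}\label{copies}
For every counter automaton $\M$ over $C$ there are a $2$-tape B\"uchi automaton $\T$
over $D,D$ and an integer $p$ such that:
\begin{enumerate}
\item[(a)] if $(w,w)\in L(\T)$, then erasing the letters $\bl$ from $w$ leaves a word
of $L(\M)$;
\item[(b)] if $a_1a_2\cdots\in L(\M)$ and
$w=\bl^{p}a_1\bl^{p^2}a_2\bl^{p^3}a_3\cdots$, then $(w,w)\in L(\T)$.
\end{enumerate}
\end{lem}

\proo Let $p_1<\cdots<p_d=p$ be primes, and represent the counters by the integer
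$p_1^{c_1}\cdots p_d^{c_d}$, initially $1$. The four operations become the rules
$$t\to t,\qquad t\to p_it,\qquad p_it\to t,\qquad p_it+r\to p_it+r\quad(0<r<p_i),$$
where $t$ ranges over the integers $\geq0$. Splitting each zero test into one instruction
for each $r$, we may assume that every instruction has a single rule
$\alpha t+\beta\to\gamma t+\eta$, with constants $\alpha,\beta,\gamma,\eta\geq0$.

The states of $\T$ are those of $\M$, a new initial state $s$, and two new states
$\delta',\delta''$ for each instruction $\delta$. The accepting states are those of
$\M$. There is a transition $(s,\bl,\lambda,q_0)$. If $\delta$ leads from $q$ to $q'$,
reads $a$, and has the rule $\alpha t+\beta\to\gamma t+\eta$, there are five more:
$$(q,\lambda,\lambda,\delta'),\quad
(\delta',\bl,\bl,\delta'),\quad
(\delta',a\bl^{\eta},\bl^{\beta},\delta''),\quad
(\delta'',\bl^{\gamma},\bl^{\alpha},\delta''),\quad
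(\delta'',\lambda,a,q').$$
Taking the first loop $k$ times and the second $t$ times, we see that the pairs read
from $q$ to $q'$ through $\delta',\delta''$ are exactly the pairs
$$(\,\bl^{k}a\bl^{N'},\ \bl^{k+N}a\,),\qquad
\mbox{where $k\geq0$ and $\delta$ takes $N$ to $N'$.}$$

A successful computation of $\T$ returns infinitely often to the states of $\M$.
It therefore amounts to a path $\delta_1\delta_2\cdots$ of instructions from $q_0$
visiting accepting states infinitely often, together with integers
$k_i,N_i,N_i'\geq0$ such that $\delta_i$ takes $N_i$ to $N_i'$. Let $a_i$ be the letter
of $\delta_i$ and put $N_0'=1$. The words read on the two tapes are
\begin{align*}
&\bl^{N_0'+k_1}\,a_1\,\bl^{N_1'+k_2}\,a_2\,\bl^{N_2'+k_3}\,a_3\cdots,\\
&\bl^{k_1+N_1}\,a_1\,\bl^{k_2+N_2}\,a_2\,\bl^{k_3+N_3}\,a_3\cdots.
\end{align*}
They are equal iff $N_i=N_{i-1}'$ for all $i\geq1$, that is, iff the first instruction
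starts from $1$ and each later one starts from the value left by its predecessor.
This says precisely that we have a run of $\M$ on $a_1a_2\cdots$, and (a) follows.
For (b), note that $N_i\leq p^{i-1}$ along any run of $\M$, and take
$k_i=p^i-N_i$. \ep

\noindent{\bf End of the proof of Theorem \ref{main}.}
Since $\RAT\subseteq\Ana$, we only have to show that $\Det(\RAT)$ implies the
determinacy of $G(L)$ for each $\Ana$ set $L\subseteq\{0,1\}^\om$. Apply the two lemmas
to $L$. Let $h(x)$ be the word $x_1e^{t_1}x_2e^{t_2}\cdots$ with $\bl^{p^i}$ inserted
before its $i$-th letter, for each $i$. Then
$$h(x)=s_1\,x_1\,s_2\,x_2\cdots,$$
where the words $s_j\in\{e,\bl\}^\star$ do not depend on $x$, and we have
\begin{align}
(w,w)\in L(\T)&\ \Longrightarrow\ \pi(w)\in L,\label{sound}\\
x\in L&\ \Longrightarrow\ (h(x),h(x))\in L(\T).\label{complete}
\end{align}

Consider a game on $D\times D$ in which, at round $n$, Player~1 writes $(a_n,a_n')$
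and Player~2 answers $(b_n,b_n')$. Call the answer \emph{correct} if $b_n=b_n'$ and
either $a_n=b_n\in\{e,\bl\}$, or $a_n$ and $b_n$ are letters of $B$ with the same first
bit. Thus Player~2 has to copy, except that he chooses the second bits. Let $W$ be the
set of plays such that
$$\mbox{some answer is incorrect,\quad or\quad}
(b_1b_2\cdots,\ b_1'b_2'\cdots)\in L(\T).$$
The first condition is recognized by moving the two heads together and guessing the
faulty round. The second is recognized by modifying $\T$ so that each head skips one
arbitrary letter before each letter it reads. An initial choice between these two
automata shows that $W\in\RAT$, so $G(W)$ is determined. When all answers are correct
we put $w=b_1b_2\cdots$; such a play is in $W$ iff $(w,w)\in L(\T)$.

\medskip
Suppose that Player~1 has a winning strategy $F_1$ in $G(W)$. To play $G(L)$, she runs
$F_1$ in an auxiliary play and supplies correct answers herself. If $F_1$ chooses
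$a_n\in\{e,\bl\}$, she answers $(a_n,a_n)$. If it chooses $a_n\in B$, she plays the first
bit $i$ of $a_n$ in $G(L)$, receives a bit $i'$ from her opponent, and answers
$(ii',ii')$. The auxiliary play follows $F_1$, so $(w,w)\in L(\T)$, and
$\pi(w)\in L$ by (\ref{sound}). In particular $\pi(w)$ is infinite, so her next move in
$G(L)$ is never postponed for ever. As $\pi(w)$ is the play of $G(L)$, she wins.

\medskip
Suppose that Player~2 has a winning strategy $F_2$ in $G(W)$. Its answers are always
correct, since an incorrect answer loses. When his opponent plays her $j$-th bit $i$ in
$G(L)$, he submits to $F_2$ the moves $(c,c)$, for the successive letters $c$ of $s_j$,
and then the move $(i0,i0)$. The last answer has the form $(ii',ii')$, and he plays $i'$
in $G(L)$. If $x$ is the resulting play of $G(L)$, then $w=h(x)$. Since $F_2$ is winning,
$(h(x),h(x))\notin L(\T)$, so $x\notin L$ by (\ref{complete}), and he wins.

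\medskip
In both cases $G(L)$ is determined. \ep

The construction also gives the effective form of the theorem, corresponding to the one
in \cite{Fin16}.

\begin{Pro}\label{eff}
From a definition (\ref{nf}) of $L$ one can compute a $2$-tape B\"uchi automaton
accepting a relation $W$ with the following property. A winning strategy in either of
the games $G(L)$, $G(W)$ computes a winning strategy for the same player in the other.
\end{Pro}

\proo The automata above are effectively constructed, and $t_j$, hence $s_j$, can be
computed by simulating $\M$. So the two translations from $G(W)$ to $G(L)$ are
recursive. Conversely, if Player~1 wins $G(L)$, then for $j=1,2,\ldots$ she writes on
both tapes $s_j$ and then $i0$, where $i$ is her $j$-th move in $G(L)$ against the
second bits chosen by Player~2. Either some answer is incorrect, or $w=h(x)$ with
$x\in L$; by (\ref{complete}) she wins in both cases. If Player~2 wins $G(L)$, he
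answers correctly and chooses the second bits by his strategy. Then $\pi(w)$ is finite
or lies outside $L$, and he wins by (\ref{sound}). \ep

\section{Concluding remarks}

We have obtained the equivalence of $\Det(\RAT)$ and $\Det(\Ana)$ directly from the
normal form of effective analytic sets. By Proposition~\ref{eff}, every individual
binary $\Ana$ game has a $2$-tape counterpart with the same determinacy strength and
equally complex winning strategies, so examples can be carried over in a single step.

The freedom of padding has a price. On words with too little padding, acceptance
depends on which runs happen to fit, and we make no claim about the Borel rank or the
Wadge degree of $W$. The separate results of \cite{Fin16} on $\Delta^0_3$ winning sets
and on Wadge games need such information, and we have not reproved them. It would be
interesting to know whether they too can be obtained without exact codings.

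\end{document}
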